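\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\Cc}{C_{\mathrm{c}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Simples}{\mathbf{\Delta}}
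\newcommand{\crystal}{\overleftarrow{\cB}}
\DeclareMathOperator{\wt}{wt}

\title[A direct proof of the crystal groupoid model]{A direct proof of the groupoid model for crystallised function algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sims and Yuncken proved that the crystallised function algebras of a compact semisimple Lie group are the Steinberg algebra and the $C^*$-algebra of its crystal groupoid. We give a short proof that starts from the definition of these algebras. At $q=0$ the Soibelman representation is described by an invertible automaton on crystals, and invertibility identifies it with a sum of regular representations of the groupoid. No presentation, braiding, higher-rank graph or uniqueness theorem for graph algebras is needed. The same argument covers flag manifolds and the related Poisson homogeneous spaces.
\end{abstract}

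\maketitle

\section{Introduction}

The quantised function algebras $\cO(K_q)$ of a simply connected compact semisimple Lie group $K$ act, for $0<q<1$, on a single Hilbert space, by a construction of Soibelman \cite{Soi}. Matassa and Yuncken \cite{MY} showed that the matrix coefficients attached to crystal bases converge in norm as $q\to0$. In particular, each element $a$ of each irreducible crystal $\cB(\mu)$ gives a limit operator $f_a$. These operators generate a $*$-algebra $\cO(K_0)$, whose norm closure is $C(K_0)$.

Sims and Yuncken \cite{SY} found a groupoid model for these algebras. The embeddings $\cB(\lambda+\mu)\hookrightarrow\cB(\lambda)\otimes\cB(\mu)$ cut a crystal element into a left part and a right part. Keeping right parts gives an inverse system, whose limit is the \emph{semi-infinite crystal}. Keeping left parts gives an action of the dominant weights on this limit. The \emph{crystal groupoid} $\cG(K)$ is the Deaconu--Renault groupoid of that action, and $\Cc^\infty(\cG(K))$ is its convolution algebra of locally constant functions with compact support. The purpose of this note is to reprove their main theorem.

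\begin{theorem*}[Sims--Yuncken; see Theorem~\ref{thm:main}]
There is a $*$-isomorphism $C(K_0)\cong C^*(\cG(K))$ which restricts to
\[
  \cO(K_0)\cong\Cc^\infty(\cG(K)).
\]
It sends $f_a$ to the indicator function $\one_{Z(\emptyset,a)}$ and reverses the grading by the weight lattice.
\end{theorem*}

We also obtain their extension to flag manifolds, to non-simply connected groups and to the other homogeneous spaces of \cite{NT}; see Theorem~\ref{thm:flag}. Their description of the orbit spaces is neither used nor reproved here.

The proof in \cite{SY} starts from two results of \cite[\S\S8--9]{MY}: a presentation of $\cO(K_0)$, and its identification with the algebra of a higher-rank graph. These depend on the crystal limit of the braiding and on the construction of the graph \cite[\S\S5--7]{MY}. The relations are then checked in the groupoid algebra, again by means of the braiding, and injectivity comes from the graded and gauge-invariant uniqueness theorems \cite{ACHR,KP}. Homogeneous spaces need a further argument, which uses the classification of orbits.

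We bypass all of these steps by computing what $f_a$ does to a basis vector. Apart from a weight, a basis vector is labelled by a row of counters $n\in\NN^l$. Passing a crystal element $b$ through the counters produces a new element $n\cdot b$ and leaves the counters in a new state $n|_b$. This operation is invertible and respects tensor products. It follows in a few lines that $\NN^l$ maps to the semi-infinite crystal with a unique lifting property, and this property identifies the basis with a union of source fibres of the groupoid. The outside results we use are the classical facts (C1)--(C4) about crystals and the general facts (G1)--(G3) about groupoids stated below. From \cite{MY} and \cite{SY} we take only definitions.

Several ingredients have antecedents. Reading a groupoid off the Soibelman representation is the method of Sheu \cite{Sheu} for quantum $\mathrm{SU}(n)$. The rank-one limits in Lemma~\ref{lem:limit} were computed in \cite[\S4.1]{MY}, in terms of shift operators and also by way of tensor powers. To my recollection, a form of (C3) is also behind the nonvanishing argument in \cite[\S9]{MY}. The notation $n\cdot b$, $n|_b$ is borrowed from self-similar groups \cite{Nek}, and the counters resemble the carriers of box-ball systems \cite{HKT}. The step we contribute is Proposition~\ref{prop:lifting}, together with its use in place of the structure theory of \cite{MY}.

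\medskip

Section~\ref{sec:crystal} contains the combinatorics and the definition of the groupoid. Section~\ref{sec:algebra} computes the operators $f_a$ and proves the theorem. Section~\ref{sec:flag} deduces the version for homogeneous spaces.

\subsection*{A.I. disclosure}

This note, including its proofs, was produced by an A.I.\ system.

\subsection*{Conventions and notation}

The set $\NN$ contains $0$, and $t_+=\max(t,0)$. The symbol $[\,\cdots]$ is $1$ if the enclosed statement holds and $0$ otherwise. The simple roots, fundamental weights, weight lattice and dominant weights of $K$ are $\Simples$, $\varpi_i$, $\bP$ and $\bP^+$. We fix a reduced expression $w_0=s_{i_1}\cdots s_{i_l}$ for the longest element of the Weyl group. We also fix $I\subseteq\Simples$ and put
\[
  M=\sum_{i\in I}\NN\varpi_i .
\]
The letters $\lambda,\mu,\nu$ always denote elements of $M$. For the theorem above, take $I=\Simples$, so that $M=\bP^+$.

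\section{The semi-infinite crystal}
\label{sec:crystal}

\subsection{Finite crystals}

A \emph{crystal} will mean the crystal basis of a finite-dimensional type~1 module over $\cU_q(\mathfrak{k}_\CC)$. Its Kashiwara operators are $\tilde e_i,\tilde f_i$, and $\varepsilon_i(b)$, $\varphi_i(b)$ are the distances from $b$ to the top and the bottom of its $i$-string. The highest-weight element of $\cB(\lambda)$ is $b_\lambda$, and $\emptyset$ denotes the single element of $\cB(0)$. For (C1), (C2) and (C4) below see \cite{Kas91} or \cite[Chapters 4--5]{HK}, and for (C3) see \cite[\S3.2]{Kas93}.

\begin{enumerate}
\item[(C1)] A tensor product of crystal bases is a crystal basis. This product is associative, and
\begin{gather*}
  \tilde f_i(b\otimes c)=
  \begin{cases}
    \tilde f_ib\otimes c & \text{if }\varphi_i(b)>\varepsilon_i(c),\\
    b\otimes\tilde f_ic & \text{otherwise,}
  \end{cases}\\
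  \varepsilon_i(b\otimes c)=\varepsilon_i(b)+(\varepsilon_i(c)-\varphi_i(b))_+ .
\end{gather*}
\item[(C2)] The connected component of $b_\lambda\otimes b_\mu$ in $\cB(\lambda)\otimes\cB(\mu)$, called the \emph{Cartan component}, is uniquely isomorphic to $\cB(\lambda+\mu)$.
\item[(C3)] Every element of $\cB(\lambda)$ equals $\tilde f_{i_1}^{m_1}\cdots\tilde f_{i_l}^{m_l}b_\lambda$ for some $m_1,\dots,m_l\in\NN$.
\item[(C4)] A module with a crystal basis is isomorphic, together with its lattice and basis, to a direct sum of irreducible modules with their standard crystal bases.
\end{enumerate}

If $c\otimes a$ lies in the Cartan component, we say that $ca$ is a \emph{Cartan word} and regard it as an element of $\cB(\lambda+\mu)$. This partial product is associative. Indeed, each of $(dc)a$ and $d(ca)$ is defined exactly when $d\otimes c\otimes a$ is connected to the tensor product of the three highest-weight elements, and then the two agree.

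\begin{lemma}
\label{lem:top}
If $b\in\cB(\mu)$ and $b_\mu\otimes b$ lies in the Cartan component, then $b=b_\mu$.
\end{lemma}

\begin{proof}
Any element of the Cartan component other than $b_\mu\otimes b_\mu$ is obtained from $b_\mu\otimes b_\mu$ by a nonempty sequence of lowering operators. If the first of these is $\tilde f_i$, then $\varphi_i(b_\mu)>0=\varepsilon_i(b_\mu)$, so it lowers the left factor. The later ones cannot raise the weight of that factor back to $\mu$.
\end{proof}

\subsection{Passing a crystal through counters}

\begin{definition}
\label{def:counters}
Let $b$ be an element of a crystal $\cB$. For a single counter $n\in\NN$ of colour $i\in\Simples$, put
\begin{equation}
\label{eq:counter}
  n\cdot b=\tilde f_i^{\,(\varphi_i(b)-n)_+}\,b,
  \qquad
  n|_b=\varepsilon_i(b)+(n-\varphi_i(b))_+ .
\end{equation}
For a row $n=(n_1,\dots,n_l)\in\NN^l$, give $n_k$ the colour $i_k$ and pass $b$ through the counters from right to left. That is, set $b^l=b$ and $b^{k-1}=n_k\cdot b^k$, and put
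\[
  n\cdot b=b^0,\qquad n|_b=(n_1|_{b^1},\dots,n_l|_{b^l}).
\]
\end{definition}

Note that $n\cdot b$ lies in the connected component of $b$, and that both operations are compatible with isomorphisms of components.

\begin{lemma}
\label{lem:counters}
Let $\cB$ and $\cB'$ be crystals.
\begin{enumerate}
\item[(a)] The map $(n,b)\mapsto(n|_b,\,n\cdot b)$ is a permutation of $\NN^l\times\cB$.
\item[(b)] For $b'\in\cB'$, $b\in\cB$, and $n$ a single counter or a row,
\[
  n\cdot(b'\otimes b)=(n|_b\cdot b')\otimes(n\cdot b),
  \qquad
  n|_{b'\otimes b}=(n|_b)|_{b'} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements for a row follow by applying the statements for a single counter to $n_l,\dots,n_1$ in turn. So consider one counter, and drop its colour from the notation.

(a) Write $(m,a)=(n|_b,n\cdot b)$. The pairs with $n\geq\varphi(b)$ go bijectively to the pairs with $m\geq\varepsilon(a)$, by $a=b$ and $m-\varepsilon(a)=n-\varphi(b)$. The remaining pairs on either side correspond to the choices of two elements of one string, with $a$ strictly below $b$, by $n=\varphi(a)$ and $m=\varepsilon(b)$.

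(b) Let a bar denote passage to the bottom of a string. For any element $c$ of any crystal, (C1) gives
\[
  \overline{b\otimes c}=(\varepsilon(c)\cdot b)\otimes\overline{c},
  \qquad
  \varepsilon(b\otimes c)=\varepsilon(c)|_b .
\]
Choose $c$ with $\varepsilon(c)=n$, and apply these formulas to both sides of $(b'\otimes b)\otimes c=b'\otimes(b\otimes c)$.
\end{proof}

\subsection{The shift action and unique lifting}

Following \cite{SY}, let $\crystal=\varprojlim_{\lambda\in M}\cB(\lambda)$, where the connecting map $\cB(\lambda+\mu)\to\cB(\mu)$ is $ca\mapsto a$. This is a compact metrisable space. The cylinders $C_a=\{x\mid x_\mu=a\}$, for $a\in\cB(\mu)$, form a base of clopen sets. The shifts $\sfS_\mu$ are defined by
\begin{equation}
\label{eq:shift}
  x_{\lambda+\mu}=(\sfS_\mu x)_\lambda\;x_\mu .
\end{equation}
By associativity they form a continuous action of $M$ on $\crystal$.

A point $x$ is determined by $z=\sfS_\mu x$ and $a=x_\mu$, and we write $x=za$. So $\sfS_\mu$ maps the compact set $C_a$ homeomorphically onto
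\[
  D_a=\{z\in\crystal\mid z_\lambda a\text{ is a Cartan word for every }\lambda\}.
\]

We now feed highest-weight elements into the counters. For $n\in\NN^l$, put
\[
  \xi(n)=(n\cdot b_\lambda)_{\lambda\in M},
  \qquad
  \theta_\mu n=n|_{b_\mu}.
\]

\begin{proposition}
\label{prop:lifting}
\leavevmode
\begin{enumerate}
\item[(a)] The $\theta_\mu$ form an action of $M$ on $\NN^l$, and $\xi$ maps $\NN^l$ onto a dense subset of $\crystal$, with $\sfS_\mu\circ\xi=\xi\circ\theta_\mu$.
\item[(b)] Let $m\in\NN^l$ and $a\in\cB(\mu)$, and suppose that $\xi(m)_\mu\,a$ is a Cartan word. Then there is exactly one $n\in\NN^l$ with $\theta_\mu n=m$ and $\xi(n)_\mu=a$. In particular $\xi(m)\in D_a$ and $\xi(n)=\xi(m)a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Lemma~\ref{lem:counters}(b), applied to $b_\lambda\otimes b_\mu$, gives
\[
  \xi(n)_{\lambda+\mu}=\xi(\theta_\mu n)_\lambda\;\xi(n)_\mu,
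  \qquad
  \theta_{\lambda+\mu}=\theta_\lambda\theta_\mu .
\]
Since $\theta_0$ is the identity, comparison with \eqref{eq:shift} proves everything except density. A counter of colour $i$ can be set so as to lower a given element by any number of steps available in its $i$-string. So (C3) says that $n\mapsto n\cdot b_\lambda$ maps onto $\cB(\lambda)$, and $\xi(\NN^l)$ meets every cylinder.

(b) By Lemma~\ref{lem:counters}(a), there is exactly one pair $(n,b)\in\NN^l\times\cB(\mu)$ with $n|_b=m$ and $n\cdot b=a$. We have only to show that $b=b_\mu$. By Lemma~\ref{lem:counters}(b),
\[
  n\cdot(b_\mu\otimes b)=(m\cdot b_\mu)\otimes a=\xi(m)_\mu\otimes a .
\]
This lies in the Cartan component, hence so does $b_\mu\otimes b$. Now apply Lemma~\ref{lem:top}.
\end{proof}

\begin{corollary}
\label{cor:local}
For $a\in\cB(\mu)$ we have $D_a=\{z\mid z_\mu a\text{ is a Cartan word}\}$. Hence $D_a$ is clopen, and the shifts are local homeomorphisms.
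\end{corollary}

\begin{proof}
Suppose that $z_\mu a$ is a Cartan word, and fix $\lambda$. By density, some $\xi(m)$ agrees with $z$ in the coordinates $\lambda$ and $\mu$. Then $\xi(m)\in D_a$ by Proposition~\ref{prop:lifting}(b), so $z_\lambda a$ is a Cartan word.
\end{proof}

\subsection{The crystal groupoid}

The crystal groupoid of \cite{SY} is
\[
  \cG=\{(x,\mu-\nu,y)\mid x,y\in\crystal,\ \mu,\nu\in M,\ \sfS_\mu x=\sfS_\nu y\},
\]
with product $(x,\beta,y)(y,\gamma,z)=(x,\beta+\gamma,z)$. It is called $\cG(Y^I)$ there, and $\cG(K)$ when $I=\Simples$. For $a\in\cB(\mu)$ and $b\in\cB(\nu)$, put
\[
  Z(a,b)=\{(za,\mu-\nu,zb)\mid z\in D_a\cap D_b\}.
\]
Since the cylinders form a base for $\crystal$, these sets form a base of compact open bisections for the usual Deaconu--Renault topology. Sorting $z$ by its coordinate $c=z_\lambda$ gives, for each $\lambda$,
\begin{equation}
\label{eq:refine}
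  Z(a,b)=\bigsqcup_{c}Z(ca,cb),
\end{equation}
where $c$ runs over the elements of $\cB(\lambda)$ for which $ca$ and $cb$ are Cartan words.

\begin{example}
\label{ex:SU2}
Let $K=\mathrm{SU}(2)$, and write the two-element crystal as $+\to-$. The permutation $(n,b)\mapsto(n|_b,n\cdot b)$ is
\[
  (n+1,+)\mapsto(n,+),\qquad (0,+)\mapsto(0,-),\qquad (n,-)\mapsto(n+1,-).
\]
So $\xi(n)$ consists of infinitely many minus signs followed by $n$ plus signs, and $\theta_{k\varpi}n=(n-k)_+$.
\end{example}

\section{The crystal algebra}
\label{sec:algebra}

\subsection{The groupoid algebra}

The algebra $\Cc^\infty(\cG)$ is dense in $C^*(\cG)$, and is $\bP$-graded by the middle coordinate of $\cG$.

\begin{lemma}
\label{lem:generators}
The functions $\one_{Z(\emptyset,a)}$ generate $\Cc^\infty(\cG)$ as a $*$-algebra.
\end{lemma}

\begin{proof}
We have $\one_{Z(\emptyset,a)}^*\one_{Z(\emptyset,b)}=\one_{Z(a,b)}$, so it suffices to write each compact open set as a finite disjoint union of sets $Z(a,b)$. It is certainly a finite union of them. By \eqref{eq:refine} we may arrange that those with the same degree $\mu-\nu$ have the same pair $(\mu,\nu)$. Any two of them are then equal or disjoint.
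\end{proof}

For $y\in\crystal$, let $\cG_y$ be the set of elements with source $y$. The regular representation $\Lambda_y$ on $\ell^2(\cG_y)$ is given by $\Lambda_y(h)\delta_g=\sum_{s(k)=r(g)}h(k)\delta_{kg}$. In particular, for $a\in\cB(\mu)$,
\begin{equation}
\label{eq:regular}
  \Lambda_y(\one_{Z(\emptyset,a)})\,\delta_{(x,\gamma,y)}
  =[x_\mu=a]\;\delta_{(\sfS_\mu x,\,\gamma-\mu,\,y)} .
\end{equation}

We use three general facts, in which all spaces are second countable, locally compact and Hausdorff.
\begin{enumerate}
\item[(G1)] The Deaconu--Renault groupoid of an action of $\NN^k$ by local homeomorphisms is \'etale and amenable \cite[Lemmas 3.1 and 3.5]{SW}.
\item[(G2)] The full and reduced $C^*$-algebras of an amenable \'etale groupoid coincide, and its clopen subgroupoids are amenable \cite[\S\S5.1, 6.1]{AR}.
\item[(G3)] For an \'etale groupoid, $E(h)(y)=\langle\Lambda_y(h)\delta_y,\delta_y\rangle$ defines a faithful conditional expectation from the reduced $C^*$-algebra onto $C_0$ of the unit space \cite[\S II.4]{Ren}.
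\end{enumerate}
They apply to $\cG$ by Corollary~\ref{cor:local}.

\subsection{The crystallised function algebra}

Here is the construction of \cite[\S\S3--4]{MY}. Let $V$ be a module over $\CC(q)$ with crystal $\cB$. Lift $\cB$ to a basis of weight vectors in the crystal lattice, and let $(u_{ab})_{a,b\in\cB}$ be the matrix coefficients of $V$ in this basis. They specialise to elements of $\cO(K_q)$ for all small $q>0$.

For $i\in\Simples$, the representation $\pi^i_q$ of $\cO(K_q)$ on $\ell^2(\NN)$ is obtained by restricting matrix coefficients to the $i$th subalgebra $\cU_{q_i}(\mathfrak{sl}_2)$, where $q_i=q^{(\alpha_i,\alpha_i)/2}$, and applying the standard representation of $\cO(\mathrm{SU}_{q_i}(2))$. On the coefficients of the two-dimensional module, the latter is
\begin{equation}
\label{eq:standard}
\begin{aligned}
  u_{++}\delta_n&=\sqrt{1-q_i^{2n}}\;\delta_{n-1},\qquad &
  u_{+-}\delta_n&=-q_i^{n+1}\delta_n,\\
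  u_{-+}\delta_n&=q_i^n\delta_n, &
  u_{--}\delta_n&=\sqrt{1-q_i^{2n+2}}\;\delta_{n+1}.
\end{aligned}
\end{equation}
The Soibelman representation $\pi_q$ is the tensor product of $\pi_q^{i_1},\dots,\pi_q^{i_l}$ and the representation by multiplication operators on $L^2(T)=\ell^2(\bP)$, where $T$ is the maximal torus. It acts on $\ell^2(\NN^l\times\bP)$ by
\begin{equation}
\label{eq:Soibelman}
  \pi_q(u_{ab})=\sum_{\substack{b^0,\dots,b^l\in\cB\\ b^0=a,\ b^l=b}}
  \pi_q^{i_1}(u_{b^0b^1})\otimes\cdots\otimes\pi_q^{i_l}(u_{b^{l-1}b^l})\otimes U_{\wt(b)},
\end{equation}
where $U_\beta\delta_\gamma=\delta_{\gamma+\beta}$.

\begin{definition}
For $a\in\cB(\mu)$, put $f_a=\lim_{q\to0}\pi_q(u_{a\,b_\mu})$. The $*$-algebra generated by the $f_a$, for all $\mu\in M$, is $\cO(Y^I_0)$, and its norm closure is $C(Y^I_0)$. The $\bP$-grading records the translation in the last coordinate, so $f_a$ has degree $\mu$. When $I=\Simples$ these algebras are $\cO(K_0)$ and $C(K_0)$.
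\end{definition}

The next lemma shows that the limits exist, and explains Definition~\ref{def:counters}.

\begin{lemma}
\label{lem:limit}
As $q\to0$, the operator $\pi^i_q(u_{ab})$ converges in norm to
\[
  \delta_n\mapsto[\,n\cdot b=a\,]\;\delta_{n|_b},
\]
where $n\in\NN$ is regarded as a counter of colour $i$.
\end{lemma}

\begin{proof}
This is a statement about a $\cU_{q_i}(\mathfrak{sl}_2)$-module with a crystal basis. It is independent of the lift, because changing the lift conjugates $(u_{ab})$ by a numerical matrix that tends to the identity. It holds for the trivial module, and it holds for the two-dimensional module by \eqref{eq:standard} and Example~\ref{ex:SU2}.

Suppose that it holds for two modules. The coefficients of their tensor product are $u_{a'\otimes a,\,b'\otimes b}=u_{a'b'}u_{ab}$, whose images converge to
\[
  \delta_n\mapsto[\,n\cdot b=a\,]\;[\,n|_b\cdot b'=a'\,]\;\delta_{(n|_b)|_{b'}} .
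\]
By Lemma~\ref{lem:counters}(b), this is the statement for the tensor product.

Finally, the statement holds for a direct sum if and only if it holds for each summand. Every irreducible module occurs in a tensor power of the two-dimensional one. So (C4) gives the statement first for irreducible modules and then for all modules.
\end{proof}

Let $q\to0$ in \eqref{eq:Soibelman} and apply the result to $\delta_{(n,\gamma)}$. By Lemma~\ref{lem:limit}, a term survives only if $b^{k-1}=n_k\cdot b^k$ for every $k$, which is the recursion of Definition~\ref{def:counters}. Taking $b=b_\mu$, we obtain
\begin{equation}
\label{eq:fa}
  f_a\,\delta_{(n,\gamma)}=[\,\xi(n)_\mu=a\,]\;\delta_{(\theta_\mu n,\,\gamma+\mu)},
  \qquad a\in\cB(\mu).
\end{equation}

\subsection{The isomorphism}

It remains to compare \eqref{eq:fa} with \eqref{eq:regular}.

\begin{theorem}
\label{thm:main}
There is a $*$-isomorphism $\Pi:C^*(\cG)\to C(Y^I_0)$ with $\Pi(\one_{Z(\emptyset,a)})=f_a$ for all $a$. It maps $\Cc^\infty(\cG)$ onto $\cO(Y^I_0)$, and takes degree $\gamma$ to degree $-\gamma$. In particular,
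\[
  \cO(K_0)\cong\Cc^\infty(\cG(K)),\qquad C(K_0)\cong C^*(\cG(K)).
\]
\end{theorem}

\begin{proof}
Call two points $(n,\gamma)$ and $(m,\beta)$ of $\NN^l\times\bP$ equivalent if
\[
  (\theta_\mu n,\gamma+\mu)=(\theta_\nu m,\beta+\nu)\qquad\text{for some }\mu,\nu\in M.
\]
This is an equivalence relation, since $M$ is commutative. By \eqref{eq:fa}, each $f_a$ is the direct sum of its restrictions to the spaces $\ell^2(O)$, where $O$ runs over the classes. Fix a class $O$ and a base point $(m,\beta)\in O$. As $\xi$ is equivariant, we have a map
\[
  \Phi:O\to\cG_{\xi(m)},\qquad(n,\gamma)\mapsto(\xi(n),\,\beta-\gamma,\,\xi(m)).
\]

\emph{The map $\Phi$ is onto.} Take $(x,\mu-\nu,\xi(m))$ with $\sfS_\mu x=\sfS_\nu\xi(m)$. Then $x=\xi(\theta_\nu m)\,x_\mu$, so Proposition~\ref{prop:lifting}(b) provides $n$ with $\theta_\mu n=\theta_\nu m$ and $\xi(n)=x$. The point $(n,\beta+\nu-\mu)\in O$ is a preimage.

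\emph{The map $\Phi$ is one-to-one.} Two points of $O$ with the same image have the form $(n,\gamma)$ and $(n',\gamma)$, with $\xi(n)=\xi(n')$. They are equivalent and have the same last coordinate, so $\theta_\mu n=\theta_\mu n'$ for some $\mu$. The uniqueness in Proposition~\ref{prop:lifting}(b) gives $n=n'$.

Use $\Phi$ to transport $\Lambda_{\xi(m)}$ to $\ell^2(O)$. By \eqref{eq:regular} and \eqref{eq:fa}, the resulting representation sends $\one_{Z(\emptyset,a)}$ to the restriction of $f_a$. By Lemma~\ref{lem:generators}, it is therefore independent of the base point. Summing over the classes gives a representation $\Pi$ of $C^*(\cG)$ with $\Pi(\one_{Z(\emptyset,a)})=f_a$, which contains a copy of $\Lambda_{\xi(m)}$ for every $m\in\NN^l$.

If $\Pi(h)=0$, then the continuous function $E(h^*h)$ vanishes on the dense set $\xi(\NN^l)$, so $h=0$ by (G2) and (G3). Thus $\Pi$ is isometric. By Lemma~\ref{lem:generators} it maps $\Cc^\infty(\cG)$ onto $\cO(Y^I_0)$, and hence $C^*(\cG)$ onto $C(Y^I_0)$. It reverses degrees because, for $a\in\cB(\mu)$, the generators $\one_{Z(\emptyset,a)}$ and $f_a$ have degrees $-\mu$ and $\mu$.
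\end{proof}

\begin{remark}
\label{rmk:envelope}
The norm closure $C(K_0)$ is also the enveloping $C^*$-algebra of $\cO(K_0)$. Indeed, let $\rho$ be any $*$-representation of $\Cc^\infty(\cG)$ on a Hilbert space. If $h$ is supported in a bisection, then $h^*h$ is a locally constant function on $\crystal$, so $\|\rho(h)\|\leq\|h\|_\infty$. Each compact open set is a finite disjoint union of compact open bisections. So $\rho$ extends by continuity to $\Cc(\cG)$, and hence to $C^*(\cG)$.
\end{remark}

\section{Flag varieties}
\label{sec:flag}

Let $L$ be a subgroup of $\bP_I=M-M$, and let $X^{I,L}$ be the corresponding Poisson homogeneous space, in the notation of \cite[\S5]{SY}. The choice $L=0$ gives a flag manifold, and $L=\bP_I$ gives its canonical torus bundle $Y^I$. The non-simply connected quotients of $K$ occur with $I=\Simples$.

By definition, $\cO(X^{I,L}_0)$ is the sum of the components of $\cO(Y^I_0)$ with degree in $L$, and $C(X^{I,L}_0)$ is its norm closure. The crystal groupoid of $X^{I,L}$ is the clopen subgroupoid
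\[
  \cG(X^{I,L})=\{(x,\gamma,y)\in\cG\mid\gamma\in L\}.
\]

\begin{theorem}
\label{thm:flag}
The map $\Pi$ restricts to degree-reversing $*$-isomorphisms
\[
  \Cc^\infty(\cG(X^{I,L}))\cong\cO(X^{I,L}_0),
  \qquad
  C^*(\cG(X^{I,L}))\cong C(X^{I,L}_0).
\]
\end{theorem}

\begin{proof}
Write $\cH=\cG(X^{I,L})$. Since $L=-L$, the first isomorphism is immediate from Theorem~\ref{thm:main}. Each fibre $\cG_y$ is a disjoint union of cosets $\cH g$, and $\Cc^\infty(\cH)$ acts on $\ell^2(\cH g)$ by the regular representation of $\cH$ at the range of $g$. Every unit occurs as such a range, so the inclusion $\Cc^\infty(\cH)\subseteq\Cc^\infty(\cG)$ is isometric for the reduced norms. By (G2) these are also the full norms. Taking completions gives the second isomorphism.
\end{proof}

\end{document}
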